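\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\pmod}[1]{\,(\mathrm{mod}\,#1)}
\calclayout

\title[Averages of Hardy--Littlewood constants]{Averages of Hardy--Littlewood constants\\ for sums of two squares, without contour integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
David, Devin, Nam and Schlitt traced the bias of consecutive sums of two squares to an asymptotic expansion for averages of Hardy--Littlewood constants in arithmetic progressions, which they proved by the Selberg--Delange method. We give a simpler proof. A divisor identity and Fourier inversion express the averages exactly as integrals of Schwartz functions, and the whole expansion then comes from the binomial series for a square root. We also give a short probabilistic proof of their bound for averages over larger sets.
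\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

This paper concerns the mean value of the Hardy--Littlewood constants for sums of two squares. Our aim is to give a short proof of a theorem of David, Devin, Nam and Schlitt \cite{DDNS}, on which their prediction for consecutive sums of two squares in arithmetic progressions rests.

Lemke Oliver and Soundararajan \cite{LOS} observed that consecutive primes tend to avoid repeating a residue class, and attributed this to lower order terms in averages of the singular series. For sums of two squares, the singular series $\fS(\cH)$ was found by Connors and Keating \cite{CK} for pairs, and by Freiberg, Kurlberg and Rosenzweig \cite{FKR} in general. Smilansky \cite{Smi} showed that it has mean value $1$ on pairs, and this was extended to larger sets in \cite{FKR}. The lower order terms were then determined in \cite{DDNS}. More recently, Kimmel and Kuperberg \cite{KK} proved that certain patterns of residues occur with positive density, and Freiberg \cite{Fre} refined the underlying $k$-tuples conjecture.

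Let $\gamma$ be Euler's constant and $\chi_4$ the non-principal character modulo $4$, and put
\[
K=\frac1{\sqrt2}\prod_{p\equiv3\pmod4}(1-p^{-2})^{-1/2},\qquad
\omega=\log\frac2{\pi^2}+\frac{L'}{L}(1,\chi_4)+2\sum_{p\equiv3\pmod4}\frac{\log p}{p^2-1}.
\]
For a non-principal character $\chi$ modulo a prime $q\equiv1\pmod4$, put
\begin{equation}\label{def-C}
C_{q,\chi}=\frac{(1-\chi(2)+\chi(4))\,L(0,\chi)\,L(1,\chi)^{1/2}}{(1-\chi(2)/2)^{1/2}\,L(1,\chi\chi_4)^{1/2}}\prod_{p\equiv3\pmod4}\Big(1-\frac{\chi(p)^2}{p^2}\Big)^{-1/2},
\end{equation}
where the square roots are those obtained by continuation from the Euler products.

\begin{theorem}[{\cite[Theorem~1.2]{DDNS}}]\label{thm-main}
Fix a prime $q\equiv1\pmod4$, a class $v\not\equiv0\pmod q$ and an integer $J\ge1$. For $H\ge2$, each of the formulas
\begin{align*}
\sum_{h\ge1}\fS(\{0,h\})e^{-h/H}&=H-\frac2{K\pi}\sqrt{\log H}+\sum_{j=1}^Jc(j)(\log H)^{1/2-j},\\
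\sum_{\substack{h\ge1\\h\equiv0\pmod q}}\fS(\{0,h\})e^{-h/H}&=\frac Hq-\frac2{K\pi}\sqrt{\log H}+\sum_{j=1}^Jc_0(j)(\log H)^{1/2-j},\\
\sum_{\substack{h\ge1\\h\equiv v\pmod q}}\fS(\{0,h\})e^{-h/H}&=\frac Hq+\frac1{2K^2\phi(q)}\sum_{\substack{\chi\pmod q\\\chi\ne\chi_0}}\overline\chi(v)C_{q,\chi}+\sum_{j=1}^Jc_1(j)(\log H)^{1/2-j}
\end{align*}
holds up to an error $O_{q,J}((\log H)^{-1/2-J})$. The coefficients are given by \eqref{def-c}, \eqref{def-c0} and the relation
\begin{equation}\label{relation}
c_0(j)+\phi(q)c_1(j)=c(j)\qquad(j\ge1).
\end{equation}
In particular $c(j)$ is absolute, $c_0(j)$ and $c_1(j)$ depend only on $q$, and
\[
c(1)=\frac{\omega+\gamma}{2K\pi},\qquad c_0(1)=c(1)+\frac{\log q}{K\pi},\qquad c_1(1)=-\frac{\log q}{K\pi\phi(q)}.
\]
\end{theorem}

The proof in \cite[Section~5]{DDNS}, which is the only one we know of, shifts Mellin integrals into the classical zero-free region. For the trivial and the principal character, the path is truncated, deformed into a Hankel contour and completed again, and Hankel's formula is applied term by term.

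We replace all of this by one identity, Proposition~\ref{prop-exact}. For the first sum, it says that
\[
\sum_{h\ge1}\fS(\{0,h\})e^{-h/H}=H+\frac1{K^2\sqrt\pi}\int_{-\infty}^{\log H}\psi(y)\sqrt{\log H-y}\;dy
\]
for a fixed Schwartz function $\psi$, and it only remains to expand the square root. The same argument covers the non-principal characters, and the second sum is just the first one at $H/q$. There is no contour, truncation or residue, and no zero-free region is needed. Apart from the formula for $\fS(\{0,h\})$, the arithmetic input is the non-vanishing of $L$-functions on $\re(s)=1$, together with the crude bounds \eqref{L-bounds}, whose proof we include.

The tools themselves are classical. The Euler product \eqref{def-F} is essentially that of \cite{DDNS}, which builds on \cite{Smi}. Fourier inversion on the edge of the half-plane of convergence is the idea behind the Wiener--Ikehara theorem and its extension by Delange \cite{Del}, and it is familiar for smooth divisor sums from \cite[Appendix~D]{GT}. The integral above is a Liouville fractional integral. The closest work in method is that of Granville and Koukoulopoulos \cite{GK} (see also \cite{BT}), who obtain Selberg--Delange expansions without continuing beyond the $1$-line. They treat sharp cutoffs under weak hypotheses, which takes a much longer argument, and we use none of these general theorems.

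Section~\ref{sec-HL} recalls the definition of the constants, and Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}. The heuristic of \cite{DDNS} needs a second theorem, a bound for sets of any size, which we state as Theorem~\ref{thm-large}. We give it a short proof in Section~\ref{sec-large}. The last two sections are independent of each other.

\section{Hardy--Littlewood constants for sums of two squares}\label{sec-HL}

For a finite set $\cH\subset\Z$ and a prime $p$, let $\delta_\cH(p)$ be the limit, as $\alpha\to\infty$, of the proportion of classes $a$ modulo $p^\alpha$ for which every element of $a+\cH$ is a sum of two squares modulo $p^\alpha$. As in \cite{FKR,DDNS}, set
\[
\fS(\cH)=\prod_{p\not\equiv1\pmod4}\frac{\delta_\cH(p)}{\delta_{\{0\}}(p)^{|\cH|}},\qquad
\fS_0(\cH)=\sum_{\cT\subseteq\cH}(-1)^{|\cH\smallsetminus\cT|}\fS(\cT).
\]
For pairs, the constant is given by the formula of Connors and Keating \cite{CK},
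\begin{equation}\label{CK}
\fS(\{0,h\})=\frac{W_2(h)}{2K^2}\prod_{\substack{p\mid h\\p\equiv3\pmod4}}\frac{1-p^{-v_p(h)-1}}{1-p^{-1}},
\end{equation}
where $W_2(h)=1$ for odd $h$ and $W_2(h)=2-3\cdot2^{-v_2(h)}$ for even $h$. For larger sets, one has the following analogue of an estimate of Montgomery and Soundararajan \cite{MS}.

\begin{theorem}[{\cite[Theorem~3.4]{DDNS}}]\label{thm-large}
For all integers $k,h\ge1$ and all $\varepsilon>0$,
\[
\sum_{\substack{\cH\subseteq[1,h]\\|\cH|=k}}\fS_0(\cH)\ll_{k,\varepsilon}h^{k/2+\varepsilon}.
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

We treat two cases together: either $\chi=\one$ is the constant function $1$ and $\kappa=1/2$, or $\chi$ is a non-principal character modulo $q$ and $\kappa=0$. Write
\[
S(H,\chi)=\sum_{h\ge1}\chi(h)\fS(\{0,h\})e^{-h/H}.
\]
Implied constants may depend on $q$. We write $s=\sigma+it$ and $\widehat f(t)=\int_\R f(u)e^{-itu}\,du$, and recall that the Fourier transform is a bijection of the Schwartz class.

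\subsection{The singular series as a divisor sum}
Let $g$ be the multiplicative function with $g(2)=-1$ and $g(2^j)=3$ for $j\ge2$, and with $g(p^j)=1$ or $0$ for $j\geq 1$ according as $p\equiv3$ or $1\pmod4$. Then $|g|\le3$, and
\begin{equation}\label{divisor}
2K^2\,\fS(\{0,h\})=\sum_{d\mid h}\frac{g(d)}d,\qquad\sum_{d\ge1}\frac{g(d)}{d^2}=2K^2.
\end{equation}
Indeed, by \eqref{CK} the two sides of the first identity are multiplicative and agree on prime powers, and in the second the Euler factor at $2$ equals $1$. Comparing Euler factors also gives, for $\sigma>0$,
\begin{equation}\label{def-F}
F_\chi(s):=s^\kappa\sum_{d\ge1}\frac{\chi(d)g(d)}{d^{1+s}}=\big(1-\chi(2)2^{-s}+\chi(4)4^{-s}\big)\,U(s)^{1/2},
\end{equation}
where
\begin{align*}
U(s)&=s^{2\kappa}\prod_{p\not\equiv1\pmod4}\Big(1-\frac{\chi(p)}{p^{1+s}}\Big)^{-2}\\
&=\frac{s^{2\kappa}L(1+s,\chi)}{(1-\chi(2)2^{-1-s})L(1+s,\chi\chi_4)}\prod_{p\equiv3\pmod4}\Big(1-\frac{\chi(p)^2}{p^{2+2s}}\Big)^{-1}.
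\end{align*}

For a fixed Dirichlet character $\xi$, the function $L(s,\xi)$ is holomorphic and non-zero on $\sigma\ge1$, apart from a simple pole at $s=1$ when $\xi$ is principal \cite[Chapters~4, 6 and~11]{MVbook}. We also have the standard bounds
\begin{equation}\label{L-bounds}
L^{(j)}(s,\xi)\ll_j|t|,\qquad 1/L(s,\xi)\ll|t|^4\qquad(j\ge0,\ 1\le\sigma\le2,\ |t|\ge1).
\end{equation}
For the first, differentiate the partial summation formula $L(s,\xi)=\frac{\rho s}{s-1}+s\int_1^\infty E(x)x^{-s-1}dx$, where $\rho$ is the mean of $\xi$ and $E$ is bounded. For the second, let $\eta>0$ be a small constant. The inequality $\zeta(\sigma)^3|L(s,\xi)|^4|L(\sigma+2it,\xi^2)|\ge1$ gives $|L(s,\xi)|\gg\eta^{3/4}|t|^{-4}$ for $\sigma\ge1+\eta|t|^{-5}$, and $L(s,\xi)$ varies by only $O(\eta|t|^{-4})$ over the remaining range of $\sigma$.

\begin{lem}\label{lem-F}
The function $F_\chi$ extends holomorphically to $\sigma\ge0$. It and each of its derivatives grow at most polynomially on $0\le\sigma\le1$.
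\end{lem}

\begin{proof}
The factor $s^{2\kappa}$ cancels the pole of $\zeta(1+s)$, the character $\chi\chi_4$ is non-principal, and the last product in $U$ converges absolutely for $\sigma>-1/2$. Hence $U$ is holomorphic and non-zero on $\sigma\ge0$, and its square root extends there. By \eqref{L-bounds}, $1/U$ and each $U^{(j)}$ grow at most polynomially in the strip. By the chain rule, so does each derivative of $U^{1/2}$.
\end{proof}

\subsection{An exact formula}
Put $A_\chi(s)=\Gamma(1+s)L(s,\chi)F_\chi(s)$.

\begin{proposition}\label{prop-exact}
There is a Schwartz function $\psi_\chi$ with $\widehat{\psi_\chi}(t)=A_\chi(it)$, and for every real $u$,
\begin{equation}\label{exact}
2K^2\big(S(e^u,\chi)-2\kappa e^u\big)=\frac1{\Gamma(1+\kappa)}\int_0^\infty r^\kappa\,\psi_\chi(u-r)\,dr.
\end{equation}
\end{proposition}

\begin{proof}
Call the left side $R(u)$. Inserting both identities \eqref{divisor} and writing $h=dm$, we get
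\begin{equation}\label{R}
R(u)=\sum_{d\ge1}\frac{\chi(d)g(d)}d\,w(de^{-u}),\qquad w(x)=\sum_{m\ge1}\chi(m)e^{-mx}-\frac{2\kappa}x.
\end{equation}
Explicitly, $w(x)$ is $(e^x-1)^{-1}-x^{-1}$ if $\chi=\one$, and $(1-e^{-qx})^{-1}\sum_{a=1}^q\chi(a)e^{-ax}$ otherwise. In both cases the singularity at $0$ is removable, and $w^{(j)}(x)\ll_j(1+x)^{-j-1}$ for $x\ge0$ and $j\geq0$.

Let $f(u)=\frac d{du}w(e^{-u})$. This function and its derivatives are linear combinations of terms $x^jw^{(j)}(x)$ with $j\ge1$ and $x=e^{-u}$. They are therefore $O(e^{-|u|})$, and $f$ is a Schwartz function. By Lemma~\ref{lem-F}, the formula
\[
\widehat{\psi_\chi}(t)=\widehat f(t)F_\chi(it)
\]
then defines a Schwartz function $\psi_\chi$. To identify its transform, we use the classical formula $\int_0^\infty w(x)x^{s-1}dx=\Gamma(s)L(s,\chi)$ for $0<\sigma<1$. (For $\chi=\one$ this is \cite[\S2.7]{Tit}. Otherwise, integrate termwise for $\sigma>1$ and continue analytically.) Integration by parts turns it into $\int_\R f(u)e^{-su}du=\Gamma(1+s)L(s,\chi)$, and letting $\sigma\to0$ gives $\widehat{\psi_\chi}(t)=A_\chi(it)$.

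The terms of the series \eqref{R} and their derivatives in $u$ are $O(e^u/d^2)$. In particular both sides of \eqref{exact} tend to $0$ as $u\to-\infty$, so it is enough to compare their derivatives. Fourier inversion and \eqref{def-F} give
\begin{align*}
R'(u)&=\lim_{\sigma\to0^+}\sum_{d\ge1}\frac{\chi(d)g(d)}{d^{1+\sigma}}f(u-\log d)\\
&=\lim_{\sigma\to0^+}\frac1{2\pi}\int_\R\frac{\widehat f(t)F_\chi(\sigma+it)}{(\sigma+it)^\kappa}e^{itu}\,dt
=\lim_{\sigma\to0^+}\frac1{2\pi}\int_\R\frac{\widehat{\psi_\chi}(t)}{(\sigma+it)^\kappa}e^{itu}\,dt.
\end{align*}
The last step is dominated convergence: the two integrands have the same limit for $t\ne0$, and by Lemma~\ref{lem-F} both are $O(|t|^{-\kappa}(1+|t|)^{-2})$ uniformly for $0<\sigma\le1$.

If $\kappa=0$, this says that $R'=\psi_\chi$, as required. If $\kappa=1/2$, insert Euler's integral $s^{-1/2}=\pi^{-1/2}\int_0^\infty r^{-1/2}e^{-sr}dr$. The double integral converges absolutely for $\sigma>0$, and integrating first over $t$ gives
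\[
R'(u)=\frac1{\sqrt\pi}\int_0^\infty r^{-1/2}\psi_\chi(u-r)\,dr=\frac1{\Gamma(3/2)}\int_0^\infty r^{1/2}\psi_\chi'(u-r)\,dr,
\]
which is the derivative of the right side of \eqref{exact}.
\end{proof}

\subsection{Completing the proof}
Let $u=\log H$, $\psi=\psi_\one$ and $A=A_\one$. For every real $z$,
\[
\max(1-z,0)^{1/2}=\sum_{j=0}^J\binom{1/2}j(-z)^j+O_J(|z|^{J+1}),
\]
by Taylor's theorem when $|z|\le1/2$ and trivially otherwise. Differentiating $\widehat\psi(t)=A(it)$ at $0$ shows that $\int_\R(-y)^j\psi(y)\,dy=A^{(j)}(0)$. Hence \eqref{exact} gives
\[
S(H,\one)-H=\frac{u^{1/2}}{K^2\sqrt\pi}\int_\R\max\Big(1-\frac yu,0\Big)^{1/2}\psi(y)\,dy=\sum_{j=0}^Jc(j)u^{1/2-j}+O_J(u^{-1/2-J}),
\]
where
\begin{equation}\label{def-c}
c(j)=\frac1{K^2\sqrt\pi}\binom{1/2}jA^{(j)}(0).
\end{equation}

By \eqref{CK} we have $\fS(\{0,qh\})=\fS(\{0,h\})$, so the second sum of the theorem is $S(H/q,\one)$. Replacing $H$ by $H/q$ replaces $\psi(y)$ by $\psi(y-\log q)$, whose transform is $q^{-it}A(it)$. So $S(H/q,\one)-H/q$ has an expansion of the same form, with coefficients
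\begin{equation}\label{def-c0}
c_0(j)=\frac1{K^2\sqrt\pi}\binom{1/2}j\frac{d^j}{ds^j}\big(q^{-s}A(s)\big)\Big|_{s=0}.
\end{equation}
In particular $c_0(0)=c(0)$ and $c_0(1)=c(1)-\frac12c(0)\log q$.

For non-principal $\chi$, we have $A_\chi(0)=C_{q,\chi}$ by \eqref{def-C} and \eqref{def-F}, so \eqref{exact} reads
\[
2K^2S(H,\chi)=\int_{-\infty}^u\psi_\chi(y)\,dy=C_{q,\chi}+O_J(u^{-1/2-J}).
\]
By orthogonality, the third sum of the theorem equals
\[
\frac1{\phi(q)}\Big(S(H,\one)-S(H/q,\one)+\sum_{\chi\ne\chi_0}\overline\chi(v)S(H,\chi)\Big).
\]
The terms in $u^{1/2}$ cancel, and we obtain the third formula with $c_1(j)=(c(j)-c_0(j))/\phi(q)$, which is \eqref{relation}.

Finally we compute $c(0)$ and $c(1)$. We use $\zeta(0)=-1/2$, $(\zeta'/\zeta)(0)=\log2\pi$, $\Gamma'(1)=-\gamma$, $L(1,\chi_4)=\pi/4$ and $s\zeta(1+s)=1+\gamma s+O(s^2)$. They give $U(0)=16K^2/\pi$, so that $A(0)=-2K/\sqrt\pi$, and
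\begin{align*}
\frac{A'}A(0)&=-\gamma+\log2\pi-\log2+\frac12\Big(\gamma-\log2-\frac{L'}L(1,\chi_4)-2\sum_{p\equiv3\pmod4}\frac{\log p}{p^2-1}\Big)\\
&=-\frac{\omega+\gamma}2.
\end{align*}
By \eqref{def-c}, $c(0)=-2/(K\pi)$ and $c(1)=(\omega+\gamma)/(2K\pi)$. The stated values of $c_0(1)$ and $c_1(1)$ follow, and Theorem~\ref{thm-main} is proved.\qed

\section{Proof of Theorem~\ref{thm-large}}\label{sec-large}

The proof in \cite[Section~6]{DDNS} adapts \cite{MS}. It expands the singular series in exponential sums, applies an inequality of Montgomery and Vaughan, and removes repeated shifts by a sum over set partitions. We use instead an induction on the number of primes. Viewing a singular series as an expectation for a random sieve, and the normalized sifted count as a martingale, is an idea we take from Banks, Ford and Tao \cite{BFT}; a random model for sums of two squares also appears in \cite{Fre}. Lemma~\ref{lem-moment} is the analogue of a moment bound for reduced residues from \cite{MV}, and the binomial step in its proof is the usual one for inequalities of Rosenthal type. For sharper forms of \eqref{newton}, see \cite{GY}.

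\subsection{The singular series as an expectation}
In this section all primes are $\not\equiv1\pmod4$. Let $\Omega_p$ be the set of $p$-adic integers that are sums of two squares modulo every power of $p$. It is classical (see \cite[Proposition~5.1]{FKR}) that $x\ne0$ lies in $\Omega_p$ exactly when $v_p(x)$ is even, for odd $p$, and exactly when $2^{-v_2(x)}x\equiv1\pmod4$, for $p=2$. Thus, for $x\ne0$,
\begin{equation}\label{local}
\one_{\Omega_p}(x)=\sum_{j\ge0}(-1)^j\one_{x\equiv0\pmod{p^j}}\quad(p\text{ odd}),\qquad
\one_{\Omega_2}(x)=\sum_{j\ge2}\one_{x\equiv2^{j-2}\pmod{2^j}}.
\end{equation}
Choose $x_p\in\Z_p$ independently according to Haar measure. Then $\delta_\cH(p)$ is the probability that $x_p+\cH\subset\Omega_p$. In particular $\delta_{\{0\}}(p)$ is $p/(p+1)$ for odd $p$ and $1/2$ for $p=2$. For a finite set of primes $\cP$ and a finite set $I\subset\Z$, put
\[
X_p(n)=\frac{\one_{\Omega_p}(x_p+n)}{\delta_{\{0\}}(p)},\qquad X_\cP(n)=\prod_{p\in\cP}X_p(n),\qquad Z_\cP(I)=\sum_{n\in I}(X_\cP(n)-1).
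\]
Then $\E X_p(n)=1$, and $\E\prod_{n\in\cH}X_\cP(n)$ is the part of the product $\fS(\cH)$ that comes from $\cP$. By \eqref{local}, there are integers $a_j$ and constants $|b_j|\le2$, depending on $p$, such that almost surely
\begin{equation}\label{X}
X_p(n)=b_0+\sum_{j\ge1}b_j\one_{x_p+n\equiv a_j\pmod{p^j}}.
\end{equation}

\subsection{The main estimate}

\begin{lem}\label{lem-moment}
Let $k\ge2$ be even, and let $I$ be a finite arithmetic progression whose common difference has no prime factor in $\cP$. Then
\[
\E\,Z_\cP(I)^k\le|I|^{k/2}\prod_{p\in\cP}\Big(1+\frac{(17k)^k}p\Big).
\]
\end{lem}

\begin{proof}
If $\cP$ is empty, then $Z_\cP(I)=0$. Assume the result for $\cP$ and all such progressions, write the product as $B^k$ with $B\ge1$, and adjoin a new prime $p$. Let $\E_p$ denote the average over $x_p$, and $\|\cdot\|$ the $L^k$ norm in the other variables, with $x_p$ fixed. We have
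\[
Z_{\cP\cup\{p\}}(I)=Z_\cP(I)+Y,\qquad Y=\sum_{n\in I}X_\cP(n)(X_p(n)-1),\qquad\E_pY=0.
\]

For fixed $x_p$, the set $I_j=\{n\in I:x_p+n\equiv a_j\pmod{p^j}\}$ is a progression to which the induction hypothesis applies. Since $p$ does not divide the difference of $I$, its size $N_j$ is $m_j$ or $m_j+1$, where $m_j=\lfloor|I|/p^j\rfloor$. So $T_j=\sum_{n\in I_j}X_\cP(n)-m_j$ satisfies
\[
\|T_j\|\le\|Z_\cP(I_j)\|+(N_j-m_j)\le2B\sqrt{N_j}.
\]
By \eqref{X} we have $Y=\sum_{j\ge1}b_j(T_j-\E_pT_j)$, whence $\|Y\|\le4B\sum_{j\geq1}(\sqrt{N_j}+\E_p\sqrt{N_j})$. Now let $2\le i\le k$. Since $N_j\le|I|$ and $\E_pN_j=|I|p^{-j}$, we have $\E_pN_j^{i/2}\le|I|^{i/2}p^{-j}$. Minkowski's inequality and the bound $1-2^{-1/k}\ge1/(2k)$ then give
\[
\big(\E_p\|Y\|^i\big)^{1/i}\le8B|I|^{1/2}\sum_{j\ge1}p^{-j/i}\le16kB|I|^{1/2}p^{-1/i}.
\]
Expand $(Z_\cP(I)+Y)^k$ by the binomial theorem. The term linear in $Y$ has mean zero, and H\"older's inequality for the other terms gives
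\[
\E\,Z_{\cP\cup\{p\}}(I)^k\le\|Z_\cP(I)\|^k+\sum_{i=2}^k\binom ki\|Z_\cP(I)\|^{k-i}\,\E_p\|Y\|^i\le B^k|I|^{k/2}\Big(1+\frac{(1+16k)^k}p\Big).
\]
This completes the induction.
\end{proof}

We now deduce Theorem~\ref{thm-large}. We may assume $h\ge2$. Let $\cP$ consist of the primes up to $h^k$, so that $0\le X_\cP(n)\ll_k\log h$ by Mertens' estimate. Let $\cT\subseteq[1,h]$ have $r\le k$ elements. For $p>h^k$, the events $x_p+n\notin\Omega_p$ with $n\in\cT$ are disjoint, since each forces $p\mid x_p+n$. The factor of $\fS(\cT)$ at $p$ is therefore $(1-\frac r{p+1})(1+\frac1p)^r=1+O_k(p^{-2})$, and
\[
\fS(\cT)=\E\prod_{n\in\cT}X_\cP(n)+O_k\big(h^{-k}(\log h)^k\big).
\]
Put $z_n=X_\cP(n)-1$, and let $e_k$ be the $k$th elementary symmetric polynomial. By the definition of $\fS_0$,
\[
\sum_{\substack{\cH\subseteq[1,h]\\|\cH|=k}}\fS_0(\cH)=\E\,e_k(z_1,\dots,z_h)+O_k\big((\log h)^k\big).
\]
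Newton's identities express $e_k$, with coefficients depending only on $k$, as a linear combination of products $P_{\ell_1}\cdots P_{\ell_m}$ of the power sums $P_\ell=\sum_{n\le h}z_n^\ell$, where $\ell_1+\dots+\ell_m=k$. Since $|P_\ell|\le P_2^{\ell/2}$ for $\ell\ge2$, it follows that
\begin{equation}\label{newton}
e_k(z_1,\dots,z_h)\ll_k|P_1|^k+P_2^{k/2}.
\end{equation}
Here $P_2\ll_kh(\log h)^2$ and $P_1=Z_\cP(\{1,\dots,h\})$. Lemma~\ref{lem-moment} with exponent $2k$ and Mertens' estimate give
\[
\E|P_1|^k\le\big(\E P_1^{2k}\big)^{1/2}\ll_kh^{k/2}(\log h)^{O_k(1)},
\]
and Theorem~\ref{thm-large} follows.\qed

\begin{thebibliography}{DDNS21}

\bibitem[BFT23]{BFT} W. Banks, K. Ford and T. Tao, \textit{Large prime gaps and probabilistic models}. Invent. Math. 233 (2023), 1471--1518.

\bibitem[BT21]{BT} R. de la Bret\`eche and G. Tenenbaum, \textit{Remarks on the Selberg--Delange method}. Acta Arith. 200 (2021), 349--369.

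\bibitem[CK97]{CK} R. D. Connors and J. P. Keating, \textit{Two-point spectral correlations for the square billiard}. J. Phys. A 30 (1997), 1817--1830.

\bibitem[DDNS21]{DDNS} C. David, L. Devin, J. Nam and J. Schlitt, \textit{Lemke Oliver and Soundararajan bias for consecutive sums of two squares}. arXiv:2105.05048.

\bibitem[Del54]{Del} H. Delange, \textit{G\'en\'eralisation du th\'eor\`eme de Ikehara}. Ann. Sci. \'Ecole Norm. Sup. (3) 71 (1954), 213--242.

\bibitem[Fre26]{Fre} T. Freiberg, \textit{On the $k$-tuples conjecture for sums of two squares}. arXiv:2612.49952.

\bibitem[FKR17]{FKR} T. Freiberg, P. Kurlberg and L. Rosenzweig, \textit{Poisson distribution for gaps between sums of two squares and level spacings for toral point scatterers}. Commun. Number Theory Phys. 11 (2017), 837--877.

\bibitem[GY20]{GY} P. Gopalan and A. Yehudayoff, \textit{Concentration for limited independence via inequalities for the elementary symmetric polynomials}. Theory Comput. 16 (2020).

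\bibitem[GK19]{GK} A. Granville and D. Koukoulopoulos, \textit{Beyond the LSD method for the partial sums of multiplicative functions}. Ramanujan J. 49 (2019), 287--319.

\bibitem[GT10]{GT} B. Green and T. Tao, \textit{Linear equations in primes}. Ann. of Math. (2) 171 (2010), 1753--1850.

\bibitem[KK25]{KK} N. Kimmel and V. Kuperberg, \textit{Positive density for consecutive runs of sums of two squares}. J. Inst. Math. Jussieu 24 (2025), 1995--2046.

\bibitem[LOS16]{LOS} R. J. Lemke Oliver and K. Soundararajan, \textit{Unexpected biases in the distribution of consecutive primes}. Proc. Natl. Acad. Sci. USA 113 (2016), E4446--E4454.

\bibitem[MS04]{MS} H. L. Montgomery and K. Soundararajan, \textit{Primes in short intervals}. Comm. Math. Phys. 252 (2004), 589--617.

\bibitem[MV86]{MV} H. L. Montgomery and R. C. Vaughan, \textit{On the distribution of reduced residues}. Ann. of Math. (2) 123 (1986), 311--333.

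\bibitem[MV07]{MVbook} H. L. Montgomery and R. C. Vaughan, \textit{Multiplicative number theory I. Classical theory}. Cambridge University Press, 2007.

\bibitem[Smi13]{Smi} Y. Smilansky, \textit{Sums of two squares --- pair correlation and distribution in short intervals}. Int. J. Number Theory 9 (2013), 1687--1711.

\bibitem[Tit86]{Tit} E. C. Titchmarsh, \textit{The theory of the Riemann zeta-function}. Second edition, revised by D. R. Heath-Brown. Oxford University Press, 1986.

\end{thebibliography}
\end{document}
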